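\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lnew}{\lambda_{1}^{\mathrm{new}}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the polynomial-rate spectral gap\\ for random covering surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hide, Macera and Thomas proved that the new Laplacian eigenvalues of a random degree-$n$ cover of a closed hyperbolic surface are, with high probability, at least $\frac14-cn^{-b}$. We give a short proof that does not use strong convergence. It applies the Selberg trace formula to one explicit test function, and takes as its main input the limit, found by Magee and Puder, of the expected number of closed lifts of a fixed geodesic. The proof gives $c=1$ and any $b<\frac1{20}$, in every genus.

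{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Throughout, $X=\Gamma\backslash\mathbb{H}$ is a closed hyperbolic surface of genus $g\geq2$. As in \cite{MPvH25,HMT25a}, it is connected and orientable, so that
\[
\Gamma=\langle s_1,\dots,s_{2g}\mid R\rangle,\qquad R=[s_1,s_2]\cdots[s_{2g-1},s_{2g}].
\]
Write $[n]=\{1,\dots,n\}$. A homomorphism $\varphi:\Gamma\to S_n$ determines the degree-$n$ cover $X_n=\Gamma\backslash(\mathbb{H}\times[n])$, and choosing $\varphi$ uniformly from the finite set $\Hom(\Gamma,S_n)$ gives the \emph{uniformly random} cover. We write $\mathbb{P}_n$ and $\E_n$ for probability and expectation in this model.

The functions on $X_n$ that sum to zero over each fiber form a subspace invariant under the Laplacian. The eigenvalues on this subspace are called \emph{new}, and $\lnew(X_n)$ is the smallest of them. It is zero if $X_n$ is disconnected.

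\subsection*{Spectral gap}

The spectrum of $\mathbb{H}$ begins at $\frac14$. Hide, Macera and Thomas \cite[Theorem 1.1]{HMT25a} showed that $\lnew(X_n)\geq\frac14-cn^{-b}$ with probability tending to $1$, for some $b,c>0$ depending on $g$. Our purpose is to give a simpler proof of their theorem. It also yields constants that are explicit and independent of $g$.

\begin{thm}\label{thm:main}
For every closed hyperbolic surface $X$ and every $0<b<\frac1{20}$,
\[
\lim_{n\to\infty}\mathbb{P}_n\left(\lnew(X_n)\geq\frac14-n^{-b}\right)=1.
\]
\end{thm}

The idea is as follows. A binomial tail provides a test function that is bounded on the whole spectrum, at least $\frac12$ below $\frac14-n^{-b}$, and extremely small above $\frac14$. The expected geometric side of the trace formula, suitably normalized, is close to a polynomial $P$ in $\frac1n$ with $P(0)=0$. Smallness of the test function above $\frac14$ makes $P'(0)$ negligible. Boundedness of the test function makes $P$ bounded, and Markov's inequality for polynomials then controls $P''$.

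\subsection{Previous works}

Magee and Puder \cite{MP23} computed the limit of $\E_n[\fix\varphi(\gamma)]$ for each fixed $\gamma\in\Gamma$, where $\fix$ counts fixed points. Magee, Naud and Puder \cite{MNP22} developed these methods and used the trace formula to obtain the gap $\frac3{16}-\ep$. The gap $\frac14-\ep$ was reached by Hide and Magee \cite{HM23} for covers of cusped surfaces, and by Magee, Puder and van Handel \cite{MPvH25} for covers of closed surfaces. The latter work extends the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH24}. Theorem \ref{thm:main} is expected to hold for all $b<\frac23$; see \cite{HMT25a}.

The proof in \cite{HMT25a} starts from the quantitative strong convergence theorem with matrix coefficients, \cite[Theorem 6.1]{MPvH25}, and transfers it to the Laplacian by finite-rank approximation of integral operators. That theorem rests in turn on the Magee--Puder limit and on three further steps:
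\begin{enumerate}
\item an effective expansion of $\E_n[\fix\varphi(\gamma)]$ in powers of $\frac1n$;
\item a criterion for strong convergence, in which polynomial estimates are extended to smooth test functions;
\item a bound on the first-order term, using the rapid decay property and the geometry of proper powers in the Cayley graph of $\Gamma$.
\end{enumerate}
We too quote the Magee--Puder limit (Theorem \ref{thm:MP}). It is a substantial theorem, but we need no rate in it and no uniformity in $\gamma$. We use no result of \cite{MPvH25} or \cite{HMT25a}. A sufficient form of step 1 is proved from Schur orthogonality in Lemmas \ref{lem:commutator}--\ref{lem:poly}. Step 2 is replaced by the choice of one test function, and step 3 by the sum \eqref{eq:derivative}. No transfer to the Laplacian is needed.

The closest arguments to ours are those of Hide, Macera and Thomas \cite{HMT25b} on Weil--Petersson surfaces and of Kim and Tao \cite{KT26} on random covers. Both apply the polynomial method to the trace formula, with test functions that are polynomials in a fixed function, and we follow them in this. The first paper goes on to smooth test functions and the support of a distribution. The second proves a Weyl law and eigenfunction bounds, and cites \cite{HMT25a} for the gap.

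Several other ideas are borrowed. Lemma \ref{lem:markov} is the basic device of \cite{CGTvH24}. The binomial tail is the Bernstein polynomial of a step function, familiar in complexity theory as an amplification polynomial \cite{BNRW07}. The plan of Lemma \ref{lem:poly}, which is to expand in characters, discard the large representations and show that the rest is rational in $n$, comes from \cite[Section 4]{MPvH25}; see also \cite{Cas26}. Our treatment of the rational part combines character polynomials, as in \cite{HP23}, with the counting method of \cite{Nic94,LP10}. Like \cite{KT26}, we leave a bounded normalizing factor unexpanded. What we add is the observation that one test function suffices, and the short treatment of the large representations in Lemmas \ref{lem:commutator} and \ref{lem:dimension}.

\section{Preliminaries}

This section records the results that we quote. The letter $C$ denotes positive constants that depend only on $X$ and may change from line to line.

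\subsection{Selberg trace formula}

Write the new eigenvalues of $X_n$ as $\frac14+r_j^2$, with $r_j$ in $\Omega=\R\cup i[0,\frac12]$. Call $h$ \emph{admissible} if $h(r)=\int_\R\check h(u)e^{iru}\,\mathrm{d}u$ for an even, continuous, compactly supported function $\check h$, and $h(r)=O((1+|r|)^{-4})$ in the strip $|\mathrm{Im}\,r|\leq1$. Let $\mathcal{P}$ be the set of primitive oriented closed geodesics on $X$, regarded as conjugacy classes in $\Gamma$, and let $\ell_\gamma$ be the length of $\gamma$. Put
\[
F_\gamma=\fix\varphi(\gamma)-1.
\]
For every cover and every admissible $h$,
\begin{equation}\label{eq:trace}
T_n(h):=\sum_jh(r_j)=(n-1)I(h)+G_n(h),
\end{equation}
where
\[
I(h)=(g-1)\int_\R h(r)\,r\tanh(\pi r)\,\mathrm{d}r,\qquad
G_n(h)=\sum_{\gamma\in\mathcal{P}}\sum_{k\geq1}\frac{\ell_\gamma\,\check h(k\ell_\gamma)}{2\sinh(k\ell_\gamma/2)}\,F_{\gamma^k}.
\]
This is the trace formula \cite[Theorem 9.5.3]{Bus92} summed over the components of $X_n$, minus the trace formula of $X$, as in \cite{MNP22}. Indeed, the primitive geodesics of length $j\ell_\gamma$ above $\gamma$ correspond to the $j$-cycles of $\varphi(\gamma)$.

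We also need two standard facts, valid for $L\geq1$. At most $Ce^L$ elements of $\mathcal{P}$ have length at most $L$ \cite[Lemma 6.6.4]{Bus92}. By the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH99}, every closed geodesic of length at most $L$ is represented by a word of length at most $CL$ in the generators and their inverses.

\subsection{Fixed points and characters}

\begin{thm}[{\cite[Theorem 1.2]{MP23}}]\label{thm:MP}
Fix $\gamma\in\mathcal{P}$ and $k\geq1$. As $n\to\infty$, $\E_n[\fix\varphi(\gamma^k)]$ tends to the number of divisors of $k$. In particular, $\E_n[F_{\gamma^k}]$ has a limit in $[0,k-1]$.
\end{thm}

Let $\chi_\mu$ be the irreducible character of $S_n$ attached to a Young diagram $\mu\vdash n$. Its dimension $d_\mu$ is the number of standard tableaux of shape $\mu$, and transposing $\mu$ multiplies $\chi_\mu$ by the sign character. By \cite[Theorem 1.1]{LS04}, $\sum_{\mu\vdash n}d_\mu^{-s}\to2$ for each $s>0$. Hence there is an absolute constant $C_0$ with
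\begin{equation}\label{eq:zeta}
\sum_{\mu\vdash n}d_\mu^{-1/2}\leq C_0\qquad\text{for all }n.
\end{equation}
Together with Hurwitz's formula \cite[Proposition 3.2]{LS04}, this gives
\begin{equation}\label{eq:Z}
Z_n:=\frac{|\Hom(\Gamma,S_n)|}{(n!)^{2g-1}}=\sum_{\mu\vdash n}d_\mu^{2-2g}\in[2,C_0]\qquad\text{for }n\geq2.
\end{equation}

Finally, we recall the classical character polynomials \cite[I.7, Examples 13--14]{Mac95}. Fix $\kappa\vdash k$. For $n\geq2k$, the value $\chi_{(n-k,\kappa)}(\pi)$ is a rational polynomial, independent of $n$, in the numbers $c_j$ of $j$-cycles of $\pi$. It has degree at most $k$ when $c_j$ is given degree $j$. Solving $\fix(\pi^j)=\sum_{i\mid j}ic_i$ for the $c_j$ shows that $\chi_{(n-k,\kappa)}(\pi)$ is a linear combination, with coefficients independent of $n$, of the products
\begin{equation}\label{eq:charpoly}
\fix(\pi^{j_1})\cdots\fix(\pi^{j_t}),\qquad t\geq0,\quad j_i\geq1,\quad j_1+\dots+j_t\leq k.
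\end{equation}
Taking $\pi=1$ shows that $d_{(n-k,\kappa)}$ is a polynomial in $n$.

\subsection{Markov's inequality}

A.~A.~Markov's inequality states that a real polynomial $P$ of degree at most $D$ satisfies $\|P'\|\leq2D^2\|P\|/|J|$, in the supremum norm on any compact interval $J$.

\begin{lem}\label{lem:markov}
Let $P$ be a real polynomial of degree at most $D$, where $D\geq1$, and let $N\geq2D^2$ be an integer. If $|P(1/\nu)|\leq M$ for all integers $\nu\geq N$, then $|P''|\leq8MD^4N^2$ on $[0,1/N]$.
\end{lem}

\begin{proof}
Every point of $J=[0,1/N]$ lies within $1/(2N^2)$ of some $1/\nu$ with $\nu\geq N$. Thus $\|P\|\leq M+\|P'\|/(2N^2)\leq M+\frac12\|P\|$, and so $\|P\|\leq2M$. Now apply Markov's inequality twice.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Our test function is a polynomial in
\[
f(r)=\theta\left(\frac{\sin r}{r}\right)^4,\qquad\theta=\left(2\sinh\tfrac12\right)^{-4}=0.847\ldots
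\]
The constant is chosen so that $f(i/2)=1$. We have $0\leq f\leq1$ on $\Omega$ and $f\leq\theta$ on $\R$. Since $\theta>\frac34$, we also have, for real $t$,
\begin{equation}\label{eq:f}
f(it)\geq\theta\left(1+t^2/6\right)^4\geq\theta+t^2/2.
\end{equation}
The first lemma amplifies this small difference between real and imaginary arguments.

\begin{lem}\label{lem:test}
Let $0<\ep<\frac14$, and let $m$ be an integer with $\eta:=e^{-m\ep^2/8}\leq\frac13$. There is an admissible function $h$ such that
\begin{enumerate}
\item[(a)] $0\leq h\leq f$ on $\Omega$, and $h\leq\eta f$ on $\R$;
\item[(b)] $h(it)\geq\frac12$ for $\sqrt\ep\leq t\leq\frac12$;
\item[(c)] $\check h$ is real, $|\check h|\leq\eta$, and $\check h$ is supported in $[-L,L]$, where $L=4(m+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $h(r)=f(r)B(f(r))$, where
\[
B(x)=\sum_{m(\theta+\ep/4)\leq j\leq m}\binom mjx^j(1-x)^{m-j}.
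\]
For $x\in[0,1]$, $B(x)$ is the probability that $m$ tosses of a coin of bias $x$ give a proportion of heads at least $\theta+\ep/4$. So $0\leq B\leq1$ on $[0,1]$. By Hoeffding's inequality \cite{Hoe63}, the proportion deviates from $x$ by $\ep/4$ or more in a given direction with probability at most $e^{-2m(\ep/4)^2}=\eta$. Hence $B\leq\eta$ on $[0,\theta]$ and $B\geq\frac23$ on $[\theta+\ep/2,1]$. With \eqref{eq:f}, this gives (a) and (b).

The function $h$ is a linear combination of $f,\dots,f^{m+1}$, and $\sin r/r$ is the Fourier transform of $\frac12\ind_{[-1,1]}$. Therefore $h$ is admissible and $\check h$ is real and supported in $[-L,L]$. Fourier inversion and (a) give $|\check h|\leq\frac\eta{2\pi}\int_\R f\leq\eta$.
\end{proof}

To average \eqref{eq:trace}, we need to approximate $\E_n[F_\gamma]$ by a polynomial in $\frac1n$. This is Lemma \ref{lem:poly}. (A version with $q^3$ replaced by a power of $q$ depending on $g$ follows from \cite[Theorem 1.7]{MPvH25}. A reader who grants that result, and is content with an exponent $b$ depending on $g$, can skip the next three proofs.)

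We write $\EE$ for expectation over \emph{independent} uniform elements of $S_n$. Matrices carry the Hilbert--Schmidt inner product $\langle W,W'\rangle=\Tr(WW'^*)$ and its norm, which is submultiplicative and unitarily invariant.

\begin{lem}\label{lem:commutator}
Let $\rho$ be an irreducible unitary representation of $S_n$ of dimension $d$. Let $U=x_0H$ be a coset of a subgroup $H\leq S_n$, and let $V$ be any subset of $S_n$. Then
\[
\left\|\EE\left[\ind_U(x)\ind_V(y)\,\rho(xyx^{-1}y^{-1})\right]\right\|\leq\frac1d.
\]
\end{lem}

\begin{proof}
The map $W\mapsto|H|^{-1}\sum_{z\in H}\rho(z)W\rho(z)^{-1}$ is an orthogonal projection. Its rank equals its trace, which is
\[
\frac1{|H|}\sum_{z\in H}|\Tr\rho(z)|^2\leq\frac1{|H|}\sum_{z\in S_n}|\Tr\rho(z)|^2=\frac{n!}{|H|}.
\]
Let $(E_j)$ be an orthonormal basis of its range. Averaging first over $x$, we find that the matrix in the statement equals
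\[
\frac{|H|}{n!}\sum_j\rho(x_0)E_j\rho(x_0)^{-1}Y_j,\qquad Y_j=\EE\left[\ind_V(y)\langle\rho(y),E_j\rangle\,\rho(y)^{-1}\right].
\]
It therefore suffices to show that $\|Y_j\|\leq1/d$. Schur orthogonality says that $\EE|\langle\rho(y),W\rangle|^2=\|W\|^2/d$ for every matrix $W$. By Cauchy--Schwarz,
\[
|\Tr(Y_jW)|\leq\EE\big[|\langle\rho(y),E_j\rangle|\,|\langle\rho(y),W\rangle|\big]\leq\|W\|/d,
\]
and we take $W=Y_j^*$.
\end{proof}

This bound is useful when $d$ is large, which is the case for all but a few diagrams.

\begin{lem}\label{lem:dimension}
Let $K\geq1$ be an integer and $n\geq K^3$. If the first row and the first column of $\mu\vdash n$ both have length at most $n-K$, then $d_\mu\geq n^{K/6}$.
\end{lem}

\begin{proof}
After transposing, we may assume that the first row has length $\mu_1\geq\sqrt n\geq K$. Take a subdiagram consisting of this row and $K$ further boxes, which necessarily lie in the first $K$ columns. Fill these $K$ boxes, increasingly along rows and columns, with any $K$ of the numbers $K+1,\dots,K+\mu_1$. Fill the first row, in order, with $1,\dots,K$ and the unused numbers. The resulting tableau is standard and extends to a standard tableau of shape $\mu$. Hence $d_\mu\geq\binom{\mu_1}{K}\geq(\sqrt n/K)^K\geq n^{K/6}$.
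\end{proof}

\begin{lem}\label{lem:poly}
There is an integer $A\geq4g$, depending only on $g$, with the following property. For each integer $q\geq1$ there are numbers $w_n\in[1,A]$ such that every $\gamma\neq1$ of word length at most $q$ has a real polynomial $p_\gamma$ of degree at most $Aq$ with
\[
\left|w_n\E_n[F_\gamma]-p_\gamma(1/n)\right|\leq An^{-q}\qquad\text{for all }n\geq Aq^3.
\]
\end{lem}

\begin{proof}
Put $K=24q$ and $Q=q+4gK$. We choose $A\geq2C_0$ so large that $Aq\geq2gQ$ and $Aq^3\geq\max(K^3,2gQ^2)$ for all $q\geq1$.

Let $u$ be a word of length at most $q$ representing $\gamma$, and let $\sigma=(\sigma_1,\dots,\sigma_{2g})$ be independent uniform permutations. Homomorphisms $\Gamma\to S_n$ correspond to the tuples with $R(\sigma)=1$. Since $\sum_\mu d_\mu\chi_\mu$ is $n!$ times the indicator of the identity,
\begin{equation}\label{eq:fourier}
Z_n\E_n[F_\gamma]=\sum_{\mu\vdash n}d_\mu\,\EE\big[(\fix u(\sigma)-1)\,\chi_\mu(R(\sigma))\big].
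\end{equation}

We will use the following description of fixed points twice. Draw nonempty words $u_1,\dots,u_t$ of total length $l$ as disjoint cycles, whose edges are directed and marked by generators. Then $\prod_i\fix u_i(\sigma)$ counts the labellings of the $l$ vertices by elements of $[n]$ such that, for each $a$, the permutation $\sigma_a$ sends the initial label of every $s_a$-edge to its terminal label. For a given labelling, this event prescribes each $\sigma_a$ at some number $e_a\leq l$ of points. Unless the event is empty, it confines each $\sigma_a$ to a coset of the pointwise stabilizer of those points.

\emph{Large representations.} By this description, $\fix u(\sigma)-1$ is a signed sum of at most $n^q+1$ indicators of products of cosets. Multiply one such indicator by $\chi_\mu(R(\sigma))$ and take the expectation. By independence, the result is the trace of a product of $g\geq2$ matrices of the form in Lemma \ref{lem:commutator}, so its modulus is at most $d_\mu^{-2}$. The diagrams in Lemma \ref{lem:dimension} have $d_\mu^{-1/2}\leq n^{-K/12}=n^{-2q}$. By \eqref{eq:zeta}, their total contribution to \eqref{eq:fourier} has modulus at most
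\begin{equation}\label{eq:tail}
2n^q\sum_{\mu\text{ as in Lemma \ref{lem:dimension}}}d_\mu^{-1}\leq2n^q\cdot n^{-2q}C_0\leq An^{-q}.
\end{equation}

\emph{Small representations.} The remaining diagrams are $(n-k,\kappa)$, with $\kappa\vdash k$ and $0\leq k<K$, and their transposes. These two families are disjoint because $n\geq2K$, and they contribute equally because $R(\sigma)$ is an even permutation. Let $\Phi(n)$ be their total contribution to \eqref{eq:fourier}. By \eqref{eq:charpoly}, $\Phi(n)$ is a fixed linear combination, with coefficients polynomial in $n$, of expectations $\EE\prod_i\fix u_i(\sigma)$ in which the words have total length at most $Q$.

To compute such an expectation, sort the labellings according to which vertices receive equal labels. Write $(n)_v=n(n-1)\cdots(n-v+1)$. A pattern with $v$ distinct labels contributes either $0$ for all $n$, or $(n)_v/\prod_{a=1}^{2g}(n)_{e_a}$, where the $e_a\leq Q$ depend only on the pattern. It follows that $(n)_Q^{2g}\,\Phi(n)$ is a polynomial in $n$. Thus
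\[
\delta_n\Phi(n)=p_\gamma(1/n),\qquad\text{where }\delta_n=\left((n)_Q/n^Q\right)^{2g},
\]
for a real Laurent polynomial $p_\gamma$ whose exponents are at most $2gQ\leq Aq$.

We have $1\geq\delta_n\geq1-gQ^2/n\geq\frac12$. So $w_n=\delta_nZ_n$, which does not depend on $\gamma$, lies in $[1,A]$ by \eqref{eq:Z}. The required inequality now follows from \eqref{eq:fourier} and \eqref{eq:tail}. It shows, with Theorem \ref{thm:MP}, that $p_\gamma(1/n)$ stays bounded as $n\to\infty$. Hence $p_\gamma$ has no negative exponents.
\end{proof}

It remains to insert the test function into the trace formula.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha$ with $2b<\alpha<\frac1{10}$. Let $n$ be large, and take $h$, $\eta$ and $L$ from Lemma \ref{lem:test} with
\[
\ep=n^{-b},\qquad m=\lceil n^\alpha\rceil,\qquad\text{so that}\quad\eta\leq\exp\left(-n^{\alpha-2b}/8\right).
\]
Every term of $T_n(h)$ is nonnegative, and a new eigenvalue below $\frac14-\ep$ contributes at least $\frac12$. Since $0\leq I(h)\leq\eta I(f)$, formula \eqref{eq:trace} gives
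\begin{equation}\label{eq:prob}
\mathbb{P}_n\left(\lnew(X_n)<\tfrac14-\ep\right)\leq2\,\E_n[T_n(h)]\leq Cn\eta+2\,\E_n[G_n(h)].
\end{equation}

To bound the last term, we keep $h$ fixed and consider covers of every degree $\nu$. The trace formula for $f$ involves a fixed finite set of geodesics, and $|F_\gamma|\leq\nu$. Therefore $0\leq T_\nu(h)\leq T_\nu(f)\leq C\nu$. By \eqref{eq:trace} again, every cover of degree $\nu$ satisfies
\begin{equation}\label{eq:apriori}
|G_\nu(h)|\leq C\nu.
\end{equation}

Only the pairs $(\gamma,k)$ with $k\ell_\gamma\leq L$ contribute to $G_\nu(h)$. The corresponding conjugacy classes $\gamma^k$ are distinct and have representatives of word length at most $q$, for some positive integer $q\leq Cm$. In particular there are at most $(4g+1)^q$ such pairs. Apply Lemma \ref{lem:poly} to these representatives and define
\[
P(x)=x\sum_{k\ell_\gamma\leq L}\frac{\ell_\gamma\,\check h(k\ell_\gamma)}{2\sinh(k\ell_\gamma/2)}\,p_{\gamma^k}(x).
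\]
This polynomial has degree at most $D=Aq+1$. Set $N=2D^2q$, and note that $N\geq Aq^3$ and $N\geq4g+1$. Each fraction in the sum has modulus at most $\eta$, so
\begin{equation}\label{eq:approx}
\left|w_\nu\E_\nu[G_\nu(h)]-\nu P(1/\nu)\right|\leq(4g+1)^q\,\eta\,A\nu^{-q}\leq A\eta\qquad\text{for }\nu\geq N.
\end{equation}
By \eqref{eq:apriori} and \eqref{eq:approx}, $|P(1/\nu)|\leq C$ for all $\nu\geq N$. Since $D\leq Cm$ and $N\leq Cm^3$, Lemma \ref{lem:markov} gives
\begin{equation}\label{eq:second}
|P''|\leq Cm^{10}\quad\text{on }[0,1/N].
\end{equation}

Next, let the degree of the cover tend to infinity in Lemma \ref{lem:poly}. Theorem \ref{thm:MP} gives $|p_{\gamma^k}(0)|\leq A(k-1)$, so the terms with $k=1$ do not contribute to $P'(0)$. As $\ell_\gamma$ is at least the systole of $X$,
\begin{equation}\label{eq:derivative}
|P'(0)|\leq A\eta\sum_{\ell_\gamma\leq L}\sum_{k\geq2}\frac{(k-1)\ell_\gamma}{2\sinh(k\ell_\gamma/2)}\leq C\eta\sum_{\ell_\gamma\leq L}\ell_\gamma e^{-\ell_\gamma}\leq C\eta m^2.
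\end{equation}
The last step uses that at most $Ce^j$ primitive geodesics have length in $(j-1,j]$.

For large $n$ we have $N\leq Cm^3\leq n$. Since $P(0)=0$ and $w_n\geq1$, Taylor's theorem and \eqref{eq:approx}--\eqref{eq:derivative} yield
\[
\left|\E_n[G_n(h)]\right|\leq n|P(1/n)|+A\eta\leq C\left(\eta m^2+\frac{m^{10}}n\right).
\]
Substituting into \eqref{eq:prob}, we obtain
\[
\mathbb{P}_n\left(\lnew(X_n)<\tfrac14-n^{-b}\right)\leq C\left(n\exp\left(-n^{\alpha-2b}/8\right)+n^{10\alpha-1}\right),
\]
which tends to zero because $2b<\alpha<\frac1{10}$.
\end{proof}

\end{document}
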